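\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\ha}{\hat\alpha}
\newcommand{\zz}{\mathbf z}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\title{\bf Evaluation and Completeness of Traces\\ of Intertwining Operators for the Yangian Double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The trace of an arbitrary product of type I and type II intertwining operators of the level one Yangian double is evaluated for an arbitrary shift parameter. It factors as $Y(\beta)KY(\alpha)^{-1}$, where $Y$ is a fundamental solution of a Fuchsian system and the entries of $K$ are ratios of products of sines. At the physical value of the shift this gives the deformed cycle of every trace and reduces every trace to single integrals. As a consequence, the traces of local operators span the form factors of all $\infty$-cycles of the $SU(2)$-invariant Thirring model.
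\end{abstract}

\section{Introduction}

Form factors of the $SU(2)$-invariant Thirring model can be reached in two ways. In Smirnov's bootstrap \cite{S} they solve a system of functional equations and are expressed by determinants of single integrals. In the approach of Jimbo and Miwa \cite{JM} and Lukyanov \cite{L} they are traces of products of intertwining operators. Operators of type II create the particles, and operators of type I build the local fields.

Khoroshkin, Lebedev and Pakuliak \cite{KLP} computed such traces for the centrally extended Yangian double. For $N$ operators of type II, $M$ operators of type I and a shift parameter $\gamma$, their answer is a multiple integral in which two groups of variables are tied by trigonometric denominators. They evaluated it for two operators of the same type. At the physical value $\gamma=2\hbar$ they showed that it vanishes for $M=0$, and they compared it with the bootstrap for $M=1,2$.

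The bootstrap side has since been developed much further. Nakayashiki, Pakuliak and Tarasov \cite{NPT} attached solutions of the level zero qKZ equation to certain periodic functions, called deformed cycles. Tarasov \cite{T} proved that all solutions arise in this way. Nakayashiki \cite{N2} and Jimbo, Miwa, Mukhin and Takeyama \cite{JMMT} described the sequences of cycles, or $\infty$-cycles, which give local operators.

Less is known about the traces. Their cycles were found for the currents and the energy-momentum tensor \cite{NPT}, and for Lukyanov's operators $\Lambda_{-1}$ and $T$ \cite{NT}. Finding the cycle of an arbitrary product was posed as an open problem in \cite{NPT}, and we know of no solution in the literature. Two other results are close to ours. Nakayashiki \cite{N1} proved that, for quantum affine algebras, traces give a basis of solutions of the qKZ equation at generic level. Boos, Korepin and Smirnov \cite{BKS} obtained solutions of level $-4$, the level of the traces with $N=0$, by inverting the matrix of solutions of level zero.

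In this paper we evaluate the integral of \cite{KLP} for all $N$, $M$ and $\gamma$. We insert a twist parameter into the integral and show that the resulting matrix intertwines two copies of one differential equation in this parameter. The poles that tie the two groups of variables do contribute to the derivation, but their contributions cancel. The asymptotics at one singular point then determine the whole integral. At $\gamma=2\hbar$ this solves the problem of \cite{NPT}, and it also gives the converse: every $\infty$-cycle is obtained from traces.

As in \cite{KLP}, the trace means the integral produced by the free field rules; we do not discuss convergence of the operator trace itself. Nor do we address the conjecture of \cite{JMMT} that $\infty$-cycles exhaust all solutions of the bootstrap axioms.

Section 2 recalls the trace formula and states the main theorem. Section 3 derives the differential equation, and section 4 completes the evaluation. The cycles of the traces at $\gamma=2\hbar$ are found in section 5. The last section treats local operators.

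\section{Trace Formula}

We measure all spectral parameters in units of $\gamma$ and put
\[
h=\hbar/\gamma,\qquad s(x)=\frac{\sin\pi x}{\pi}=\frac1{\Gamma(x)\Gamma(1-x)},\qquad
\langle x\rangle=1+|x|,\qquad \ha_i=\alpha_i+h .
\]
Let $I=\{b_1<\dots<b_n\}$ and $J=\{a_1<\dots<a_m\}$ be the positions of the plus components of type II and of type I in the product
\begin{equation}\label{product}
\Psi^*_{\varepsilon_N}(\beta_N)\cdots\Psi^*_{\varepsilon_1}(\beta_1)\,
\Phi_{\nu_M}(\alpha_M)\cdots\Phi_{\nu_1}(\alpha_1).
\end{equation}
We assume the neutrality condition $N-2n=M-2m$ and call this number the weight $w$.

Let $\ell_{bj}(v)$ be $v-\beta_j-h$ for $j<b$, be $1$ for $j=b$, and be $v-\beta_j$ for $j>b$. Put
\[
\phi_{bj}(v)=\Gamma(\beta_j-v)\Gamma(v-\beta_j-h)\,\ell_{bj}(v),\qquad
\chi(x)=\frac{s(x)}{\Gamma(x-h)\Gamma(1-x-h)},
\]
\[
F_I(v|\beta,h)=\prod_{k=1}^n\prod_{j=1}^N\phi_{b_kj}(v_k)\prod_{k<k'}\chi(v_k-v_{k'}).
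\]
For an auxiliary parameter $\mu$, with $\kappa=e^\mu$, define
\begin{equation}\label{omega}
\omega_{IJ}=e^{\mu(\sum v_k-\sum u_p)}\,F_I(v|\beta,h)\,F_J(u|\ha,-h)\,
\frac{\prod_{p,j}s(\beta_j-u_p)\prod_{k,i}s(\ha_i-v_k)}
{\prod_{k,p}s(u_p-v_k)\,s(u_p-v_k+h)},
\end{equation}
\begin{equation}\label{T}
\cI_{IJ}=\int\omega_{IJ}\prod_{k=1}^n\frac{dv_k}{2\pi i}\prod_{p=1}^m\frac{du_p}{2\pi i},\qquad
T_{IJ}=\frac{(-1)^m\,\cI_{IJ}}{\Gamma(-h)^n\,\Gamma(h)^m}.
\end{equation}
By \cite[section 4]{KLP}, the normalized trace of $e^{\gamma d}$ times \eqref{product} is, up to a numerical constant,
\begin{equation}\label{trace}
\prod_{j<j'}\tilde\zeta(\beta_j-\beta_{j'})\prod_{i<i'}\zeta(\alpha_i-\alpha_{i'})
\prod_{i,j}\bar\zeta(\alpha_i-\beta_j)\cdot T_{IJ}\big|_{\mu=0},
\end{equation}
with explicit scalar functions $\zeta,\tilde\zeta,\bar\zeta$. We have corrected one misprint. The sine that couples $v_k$ to $\alpha_i$ must contain $\alpha_i+h$, as the normal ordering of $e(v)\Phi_-(\alpha)$ in \cite[section 3]{KLP} shows.

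Let $\cD$ be the connected open set of parameters where $h\neq0$ and the numbers
\begin{equation}\label{order}
\RE\beta_N,\dots,\RE\beta_1,\ \RE\ha_M,\dots,\RE\ha_1,
\end{equation}
followed by the first of them plus $1$, increase with gaps larger than $10|h|$. In $\cD$ the variable $v_k$ runs upwards along the vertical line through $\beta_{b_k}$. The line is deformed within distance $2|h|$ of this point, so that $\beta_{b_k}$ is on its right and $\beta_{b_k}+h$ on its left. The contour of $u_p$ is defined in the same way by $\ha_{a_p}$ and $-h$. These contours are equivalent to those of \cite{KLP}, because the zeros of the $\ell_{bj}$ cancel the poles that lie on the wrong side. Outside $\cD$ the integral is understood by analytic continuation, whose existence is part of Theorem 1.

Let $e_I$ be the standard basis of $V_N=(\CC^2)^{\otimes N}$. We regard $T$ and $\cI$ as weight preserving maps $V_M\to V_N$. Put
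\[
\Sigma^+e_I=\sum_{b\in I}e_{I\setminus b},\qquad
\Sigma^-e_I=\sum_{c\notin I}e_{I\cup c},\qquad
(Bf)_I=\sum_{b\in I,\ c\notin I,\ c<b}f_{(I\setminus b)\cup c}.
\]
On the subspace with $|I|=n$ we have $C:=\Sigma^-\Sigma^+=n+B+B^t$. Write $\beta_I=\sum_{b\in I}\beta_b$ and consider the system
\begin{equation}\label{ode}
\frac{df}{d\mu}=L(\beta)f,\qquad L(\beta)=\diag(\beta_I)-hB+\frac{h\kappa}{\kappa-1}\,C .
\end{equation}
Up to conventions, this is the dynamical equation that is compatible with the qKZ equation. Tarasov and Varchenko \cite{TV} showed that the hypergeometric solutions of the qKZ equation satisfy it.

Call $\beta$ \emph{generic} if $\beta_I-\beta_{I'}\notin\ZZ$ for distinct subsets of equal size, and $\beta_i-\beta_j\notin h+\ZZ$ for $i\ne j$. Since $B$ is strictly triangular, \eqref{ode} then has a unique basis of solutions
\begin{equation}\label{Y}
Y_I(\beta,\mu)=e^{\mu\beta_I}\bigl(\xi_I+O(\kappa)\bigr),\qquad
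(\xi_I)_I=g_I(\beta):=(-1)^{n(n-1)/2}\prod_{b\in I,\ j\notin I}\phi_{bj}(\beta_b),
\end{equation}
where the bracket is a power series in $\kappa$. The $\xi_I$ are the eigenvectors of $\diag(\beta_I)-hB$, and they form a triangular matrix. The solutions continue to the domain $\Omega=\{|\IM\mu|<2\pi\}\setminus[0,\infty)$. Let $Y(\beta)$ be the matrix with columns $Y_I$, and define $Y(\alpha)$ in the same way. Finally put
\begin{gather}
K_{IJ}=\frac1{d_J(\alpha)}\prod_{a\in J,\ j\notin I}s(\alpha_a-\beta_j)\prod_{b\in I,\ i\notin J}s(\alpha_i+h-\beta_b),\label{K}\\
d_J(\alpha)=\prod_{a\in J,\ i\notin J}s(\alpha_a-\alpha_i)\,s(\alpha_i+h-\alpha_a).\notag
\end{gather}

\begin{theorem}
The matrix $T$ continues analytically to all $h\in\CC$, all generic $\alpha,\beta$ and $|\IM\mu|<2\pi$. For $\mu\in\Omega$,
\begin{equation}\label{main}
T=Y(\beta)\,K\,Y(\alpha)^{-1}.
\end{equation}
At $\mu=0$ the map $T$ commutes with $\Sigma^\pm$. If $\RE h>0$, the limits $y_J(\alpha)=\lim_{\mu\to0}Y_J(\alpha,\mu)$ exist and span $\ker\Sigma^+$, and
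\begin{equation}\label{main0}
T\big|_{\mu=0}\;y_J(\alpha)=\sum_IK_{IJ}\,y_I(\beta).
\end{equation}
\end{theorem}

The last two assertions determine every trace \eqref{trace}, because $\ker\Sigma^+$ generates $V_M$ under $\Sigma^-$. The condition $\RE h>0$ is the one used in \cite{KLP}.

Two special cases are worth noting. For $N=M$ and $\alpha=\beta$ we have $K=1$, so the matrix of traces is the identity, whatever the value of $\gamma$. For $N=0$, formula \eqref{main0} reads $Ty_J=1/d_J$. At $h=1/2$ this is a form of the duality used in \cite{BKS}.

\section{Differential Equation for the Traces}

The integrand does not decay exponentially when a variable $v_k$ and a variable $u_p$ go to infinity together, so we begin with an estimate. A \emph{matching} $\sigma$ is a set of disjoint pairs $(k,p)$. Let $D_\sigma$ be the sum of $|v_k-u_p|$ over these pairs and of the moduli of the unmatched variables.

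\begin{prop}
Let $|\IM\mu|<2\pi$. Suppose that the variables have bounded real parts and stay at a positive distance from the poles of \eqref{omega}. Then there are $c,c'>0$, locally uniform in the parameters, such that
\begin{equation}\label{bound}
|\omega_{IJ}|\le c'\sum_\sigma e^{-cD_\sigma}\prod_{(k,p)\in\sigma}\langle v_k\rangle^{-2}.
\end{equation}
\end{prop}

\pf Put $\eta=\RE h$. Stirling's formula bounds $|\omega_{IJ}|$ by a constant times
\begin{equation}\label{powers}
e^{\mathcal E}\prod_k\langle v_k\rangle^{-N\eta-1}\prod_{k<k'}\langle v_k-v_{k'}\rangle^{2\eta}
\prod_p\langle u_p\rangle^{M\eta-1}\prod_{p<p'}\langle u_p-u_{p'}\rangle^{-2\eta}.
\end{equation}
To describe $\mathcal E$, give the $v_k$ charge $1$ and the $u_p$ charge $-1$. Let $\epsilon_l$ and $\tau_l$ be the charges and the imaginary parts of all the variables. Then
\[
\mathcal E=2\pi\sum_{l<l'}\epsilon_l\epsilon_{l'}|\tau_l-\tau_{l'}|-\pi(N-M)\sum_l\epsilon_l|\tau_l|-\IM\mu\sum_l\epsilon_l\tau_l .
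\]
Let $Q(\tau)$ be the total charge above $\tau$ if $\tau>0$, and below $\tau$ if $\tau<0$. The first sum is $\int Q(n-m-Q)\,d\tau$ and the second is $\int Q\,d\tau$. Since $N-M=2(n-m)$ and $Q$ takes integer values,
\[
\mathcal E\le-2\pi\int Q^2d\tau+|\IM\mu|\int|Q|\,d\tau\le-(2\pi-|\IM\mu|)\int|Q|\,d\tau .
\]
In each half-plane match the outermost $v$ with the outermost $u$, the next with the next, and so on. For this matching $\int|Q|\,d\tau=D_\sigma+O(1)$.

Now use the inequality
\begin{equation}\label{peetre}
\langle x+x'\rangle^r\le\langle x\rangle^r\langle x'\rangle^{|r|},\qquad r\in\mathbb R.
\end{equation}
At the cost of a power of $\langle D_\sigma\rangle$, it lets us replace each matched $u_p$ in \eqref{powers} by its partner, and each unmatched variable by $0$. The factors that couple two pairs then cancel. If there are $q$ pairs, each is left with the exponent $-2+\eta\bigl(-N+2(n-q)+M-2(m-q)\bigr)=-2$. \eop

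Thus $T$ is holomorphic in $\cD\times\{|\IM\mu|<2\pi\}$.

\begin{prop}
In this domain
\begin{equation}\label{intertw}
\frac{\partial T}{\partial\mu}=L(\beta)\,T-T\,L(\alpha)\qquad(\mu\ne0),
\end{equation}
and at $\mu=0$ the map $T$ commutes with $\Sigma^\pm$.
\end{prop}

\pf The derivative in $\mu$ inserts $\sum v_k-\sum u_p$ into the integral. Taken separately, the two sums need not give absolutely convergent integrals. In steps 1 and 2 we therefore restrict every $u_p$ to $|\IM u_p|\le R$, and we write $o(1)$ for terms that vanish as $R\to\infty$. By \eqref{bound}, the integrals over the $v_k$ then converge exponentially.

\smallskip\noindent{\it Step 1: moving a variable past the points $\beta_j$.}
The identities of this step are forms of those in \cite{NPT,TV}. Fix $J$. For $|I'|=n-1$ and $0\le j\le N$, let $E_j(I')$ be the integral built like $\cI$ from the variables attached to $I'$ and one more variable $v$, with the following conventions.
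\begin{itemize}
\item In the product of the functions $\chi$, the variable $v$ follows the variables with $b_k\le j$ and precedes the others.
\item Its polynomial factor is $\prod_{i\le j}(v-\beta_i-h)\prod_{i>j}(v-\beta_i)$.
\item It runs along the vertical line in the middle of the gap between $\RE\beta_{j+1}$ and $\RE\beta_j$. For $j=0$ and $j=N$ we take the gaps of \eqref{order}, continued periodically, to the right of $\beta_1$ and to the left of $\beta_N$.
\end{itemize}
In $E_{b-1}$ and in $E_b$ this line can be replaced by the contour attached to $\beta_b$. Hence inserting $v_k-\beta_{b_k}$ into $\cI_{IJ}$ gives $E_{b_k-1}(I\setminus b_k)$. Moreover,
\begin{equation}\label{tele}
E_{b-1}(I')-E_b(I')=\begin{cases}h\,\cI_{I'\cup b,\,J},&b\notin I',\\0,&b\in I'.\end{cases}
\end{equation}
The first case is immediate. In the second case let $v'$ be the variable attached to $b$, and put $x=v-v'$. The difference of the integrands is a symmetric function of $v,v'$ times
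\[
s(x)\bigl[(x-h)(v-\beta_b)-(x+h)(v-\beta_b-h)\bigr]=h\,s(x)\,(2\beta_b+h-v-v').
\]
This is antisymmetric, and the two variables run along the same contour.

\smallskip\noindent{\it Step 2: moving a variable once around the trace.}
We claim that
\begin{equation}\label{cyc}
\kappa E_N(I')=E_0(I')-\lambda\sum_{a\in J}\cI_{I',\,J\setminus a}+o(1),\qquad
\lambda=\frac{1+e^{\mu h}}{2s(h)} .
\end{equation}
We have $\chi(1-x)=\chi(x)$, and $N+M$ is even. So the substitution $v\to v-1$ turns $\kappa E_N$ into the integral $E_0$ with its line moved to the gap on the right of $\ha_1$. Moving this line back, we pick up the residues at $v=u_p$ and at $v=u_p+h$ for each $p$.

Fix $p$, and put $t=u_p$ and $x_0=t-\ha_{a_p}$. For every other point or variable $q$ among the $\beta_j,v_k,\ha_i,u_{p'}$, put $x=t-q$ if $q$ lies to the left of $t$, and $x=t-q+1$ otherwise. Then $6|h|<\RE x<1-6|h|$. By the reflection formula, the two residues are
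\[
-\frac{1}{s(h)}\,\omega_{I',J\setminus a_p}\,\Pi^+(t)\qquad\text{and}\qquad
\frac{e^{\mu h}}{s(h)}\,\omega_{I',J\setminus a_p}\,\Pi^-(t),
\]
where
\begin{align*}
\Pi^+&=\frac{\Gamma(x_0+h)}{\Gamma(x_0+1)}\prod_{\beta}\frac{\Gamma(x-h)}{\Gamma(x)}
\prod_v\frac{\Gamma(x+h)}{\Gamma(x-h)}\prod_{\ha}\frac{\Gamma(x+h)}{\Gamma(x)}\prod_u\frac{\Gamma(x-h)}{\Gamma(x+h)},\\
\Pi^-&=\frac{-\Gamma(-x_0)}{\Gamma(1-x_0-h)}\prod_{\beta}\frac{\Gamma(1-x-h)}{\Gamma(1-x)}
\prod_v\frac{\Gamma(1-x)}{\Gamma(1-x-2h)}\prod_{\ha}\frac{\Gamma(1-x)}{\Gamma(1-x-h)}\prod_u\frac{\Gamma(1-x-h)}{\Gamma(1-x+h)} .
\end{align*}
The four products have $N$, $n-1$, $M-1$ and $m-1$ factors.

The function $\Pi^+$ has no poles to the right of the contour of $t$, and $\Pi^-$ has none to the left. We replace the truncated contour by the right semicircle of radius $R$ for $\Pi^+$, and by the left one for $\Pi^-$. On these semicircles $t\,\Pi^\pm(t)\to1$, by Stirling's formula and neutrality. Hence $\int\Pi^\pm dt/2\pi i\to\pm\frac12$.

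By \eqref{peetre}, $|t\,\Pi^\pm|$ is bounded on the semicircles by a constant times $\prod\langle q\rangle^{2|h|}$, the product being over the remaining variables. Since $4|h|<1$, this bound is integrable against \eqref{bound}. Dominated convergence now gives \eqref{cyc}.

\smallskip\noindent{\it Step 3: cancellation.}
Sum \eqref{tele} over $b$ and use \eqref{cyc}. In matrix notation,
\begin{equation}\label{E0}
(\kappa-1)E_0=h\kappa\,\Sigma^+\cI-\lambda\,\cI\Sigma^++o(1).
\end{equation}
Now replace $(v,\beta,I;u,\ha,J;h,\mu)$ by $(u-1,\ha-1,J;v,\beta,I;-h,-\mu)$. This preserves the ordering conditions, multiplies $\omega_{IJ}$ by $(-1)^{nM+mN}\kappa^m$, and changes $\lambda$ to $-\lambda$. So steps 1 and 2 apply to the integrals $\tilde E_i$ with an additional variable $u$, the cutoff being now imposed on the $v_k$. They give \eqref{tele} with $-h$ in place of $h$, and
\[
\tilde E_M=\kappa\tilde E_0+\lambda\,\Sigma^-\cI+o(1).
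\]
Therefore
\begin{equation}\label{F0}
(\kappa-1)\tilde E_0=h\,\cI\Sigma^--\lambda\,\Sigma^-\cI+o(1).
\end{equation}
At $\mu=0$ the left sides of \eqref{E0} and \eqref{F0} vanish, and $\lambda=1/s(h)$. Since $T_{IJ}=\Gamma(-h)^{m-n}(h\,s(h))^m\cI_{IJ}$, we conclude that $T$ commutes with $\Sigma^\pm$.

Let $\mu\neq0$. By step 1, the insertions of $\sum v_k$ and of $\sum u_p$, each with its own cutoff, give
\[
(\diag(\beta_I)-hB)\,\cI+\Sigma^-E_0+o(1),\qquad
\cI\,(\diag(\ha_J)+hB^t)+\tilde E_0\Sigma^++o(1).
\]
The choice of cutoff changes the second insertion only by $O(1/R)$. Indeed, where the two cutoffs disagree, either a pair in \eqref{bound} straddles the height $\pm R$ or an unmatched variable exceeds it. That region has weight $O(R^{-2})$, and on it $\sum|u_p|=O(R+D_\sigma)$.

Subtract the two insertions, and substitute \eqref{E0} and \eqref{F0}. The two terms $\lambda\Sigma^-\cI\Sigma^+/(\kappa-1)$ cancel. It remains to note that $\ha_J=\alpha_J+mh$ and $C=m+B+B^t$, so that
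\[
\diag(\ha_J)+hB^t+\frac{h}{\kappa-1}\,C=L(\alpha).
\]
This proves \eqref{intertw}. \eop

\section{Calculation of Multi-Point Traces}

We now prove Theorem 1. For generic parameters in $\cD$, Proposition 2 gives $T=Y(\beta)K'Y(\alpha)^{-1}$ with a matrix $K'$ independent of $\mu$. By analyticity it is enough to compute $K'$ when $|\beta_j|<\delta$ and $|\alpha_i-1|<\delta$ for a small $\delta$. We may also assume that different choices of sums of $n$ of the $\beta_j$ and of $m$ of the $\alpha_i$, with repetitions allowed, have different differences.

Move each $v_k$ to the line $\RE v=1/3$ and each $u_p$ to the line $\RE u=2/3$. We meet no zero of the denominator of \eqref{omega}. The only poles crossed are $v_k=\beta_j$ with $j\le b_k$, and $u_p=\alpha_i$ with $i\ge a_p$. The estimate \eqref{bound} persists after taking residues.

Let $\mu\to-\infty$ along the real axis. A term in which some variable remains on its new line is $O(\kappa^{-m+1/4})$. The other terms are pure exponentials in $\mu$, with exponents $-m+O(\delta)$. By \eqref{Y}, the matrix $Y(\beta)K'Y(\alpha)^{-1}$ has an expansion of the same kind, so we may compare coefficients.

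Take the coefficient of $e^{\mu(\beta_I-\alpha_J)}$ in the entry $(I,J)$. The matrix of the $\xi_I$ is triangular, so in $Y(\beta)K'Y(\alpha)^{-1}$ this coefficient is
\begin{equation}\label{coef}
g_I(\beta)\,K'_{IJ}\,/\,g_J(\alpha).
\end{equation}
In the integral, the inequalities $j\le b_k$ and $i\ge a_p$ leave a single residue with this exponent, at $v_k=\beta_{b_k}$ and $u_p=\alpha_{a_p}$. For $b<b'$ and $x=\beta_b-\beta_{b'}$ we have
\[
\phi_{bb'}(\beta_b)\,\phi_{b'b}(\beta_{b'})\,\chi(x)=-\Gamma(1-x)\Gamma(x-h)\,\Gamma(x)\Gamma(1-x-h)\,\chi(x)=-1 .
\]
Hence $F_I(v|\beta,h)$ contributes $\Gamma(-h)^ng_I(\beta)$. In the same way $F_J(u|\ha,-h)$ contributes $\Gamma(h)^mg^*_J$, where
\[
g^*_J=(-1)^{m(m-1)/2}\prod_{a\in J,\ i\notin J}\Gamma(x)\Gamma(h-x)\,\ell^*_{ai},\qquad x=\alpha_a-\alpha_i .
\]
Here $\ell^*_{ai}=x$ for $i<a$, and $\ell^*_{ai}=x-h$ for $i>a$. The reflection formula gives
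\[
g_J(\alpha)\,g^*_J=\prod_{a\in J,\ i\notin J}\frac1{s(x)s(x-h)}=\frac{(-1)^{m(M-m)}}{d_J(\alpha)} .
\]
In the last factor of \eqref{omega}, the denominator cancels against a part of the numerator. What is left is $(-1)^{nm+m(N-n)}d_J(\alpha)K_{IJ}$. Together with the sign in \eqref{T}, all the signs multiply to $(-1)^{m(N+M)+m-m^2}=1$. Comparison with \eqref{coef} gives $K'=K$.

The right side of \eqref{main} is holomorphic for $\mu\in\Omega$ and generic $(h,\alpha,\beta)$, and it can be continued around $\mu=0$. The generic parameters form a connected set. On its open subset lying in $\cD$, the monodromy around $\mu=0$ is trivial, the Laurent expansion at $0$ has no negative part, and the value at $0$ commutes with $\Sigma^\pm$. By the identity theorem these three properties hold for all generic parameters.

Finally let $\RE h>0$. Near $\mu=0$ we have $L=hC/\mu+O(1)$. The matrix $C=(\Sigma^+)^t\Sigma^+$ is symmetric and nonnegative, with kernel $\ker\Sigma^+$. By the normal form at a regular singular point \cite[Ch.~XIV]{G}, the system has a fundamental matrix
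\[
(1+O(\mu))\,\mu^{hC}\mu^{Z},
\]
where $Z$ maps each eigenspace of $C$ into the sum of those with larger eigenvalues. As $\mu\to0$ in $\Omega$, this matrix tends to the orthogonal projector onto $\ker C$. So the limits $y_J$ exist and span $\ker\Sigma^+$. Letting $\mu\to0$ in $TY(\alpha)=Y(\beta)K$ gives \eqref{main0}. \eop

\section{Deformed Cycles of the Traces}

From now on $\gamma=2\hbar$, that is, $h=1/2$. We take $w\ge0$, and $T$ means $T|_{\mu=0}$. Put $X_k=e^{2\pi iv_k}$ and $z_j=e^{2\pi i\beta_j}$; fractional powers are defined by these exponents. We write $\zz_I$ for the tuple $(z_b)_{b\in I}$, $z_I$ for its product and $\bar I$ for the complement of $I$. Also put
\[
z_*=z_1\cdots z_N,\qquad \Delta(X^2)=\prod_{k<k'}(X_{k'}^2-X_k^2).
\]

A \emph{cycle} is a skew-symmetric polynomial $P(X_1,\dots,X_n)$ of degree less than $N$ in each variable. Up to normalization, the solution of the qKZ equation attached to it in \cite{NPT} is
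\begin{equation}\label{psi}
(\psi_P)_I=\int P(X)\prod_{k<k'}\bigl(v_k-v_{k'}-\tfrac12\bigr)
\prod_{k,j}\frac{\Gamma(v_k-\beta_j-\frac12)\,\ell_{b_kj}(v_k)}{\Gamma(v_k-\beta_j+1)\,(1-X_k/z_j)}\prod_k\frac{dv_k}{2\pi i}.
\end{equation}
The contour has $\beta_j+\ZZ_{\ge0}$ on its right and $\beta_j+\frac12-\ZZ_{\ge0}$ on its left.

\begin{prop}
For generic $\beta$,
\begin{equation}\label{psiy}
\psi_P=c_{N,n}\,z_*^{n/2}\sum_I\frac{P(\zz_I)}{z_I^{1+w/2}\,\Delta(\zz_I^2)}\;y_I(\beta),
\end{equation}
where $c_{N,n}=\Gamma(-\frac12)^n(2\pi i)^{-nN}(-4\pi^2i)^{n(n-1)/2}$.
\end{prop}

\pf At $h=1/2$ we have $\chi(x)=(x-\frac12)\sin(2\pi x)/2\pi^2$. Also
\[
\frac1{\Gamma(1+x)(1-e^{2\pi ix})}=\frac{e^{-\pi ix}\,\Gamma(-x)}{2\pi i}.
\]
Hence the integrand of \eqref{psi} equals
\[
\frac{c_{N,n}\,z_*^{n/2}}{\Gamma(-\frac12)^n}\,F_I(v|\beta,\tfrac12)\,W(v),\qquad
W=\frac{P(X)}{\Delta(X^2)}\prod_kX_k^{-1-w/2}.
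\]
The function $W$ is symmetric, and it is multiplied by $(-1)^N$ when one variable is shifted by $1$. The product $F_IW$ has no poles in the differences $v_k-v_{k'}$.

Insert the factor $e^{\mu\sum v_k}$ with $0<\IM\mu<2\pi$. The integral then converges exponentially. The proof of Proposition 2 applies with $m=0$, with all variables on the contour of \eqref{psi}, and with $W$ in place of $\prod s(\ha_i-v_k)$. No residues occur in step 2. So the twisted integral satisfies \eqref{ode}.

For small $\beta_j$, move the contours to $\RE v=3/4$ and compare residues as in section 4. This gives \eqref{psiy} with $Y_I$ in place of $y_I$. The identity extends to all generic $\beta$ by analyticity. Finally let $\mu\to0$ along the imaginary axis. The integrand is uniformly $O(\prod_k\langle v_k\rangle^{-2-w/2})$, so dominated convergence applies. \eop

For $J\subset\{1,\dots,M\}$ put
\[
\rho_J(v)=\frac{\prod_{i\notin J}s(\alpha_i+\frac12-v)}{\prod_{a\in J}s(\alpha_a-v)} .
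\]
The function $X^{w/2}\rho_J(v)$ is rational in $X=e^{2\pi iv}$. For $1\le r\le n$, let $P_{J,r}(X)$ be the polynomial of degree less than $N$ which agrees with $X^{2r-1+w/2}\rho_J(v)$ at $X=z_1,\dots,z_N$.

\begin{theorem}
Let $\alpha$ and $\beta$ be generic, with $\alpha_i-\beta_j\notin\ZZ$. Then
\begin{equation}\label{cycle}
T\,y_J(\alpha)=\frac{\prod_{a\in J}\prod_js(\alpha_a-\beta_j)}{c_{N,n}\,z_*^{n/2}\,d_J(\alpha)}\;\psi_{P_J}(\beta),\qquad
P_J=\det\bigl[P_{J,r}(X_k)\bigr]_{r,k=1}^n .
\end{equation}
\end{theorem}

\pf The Vandermonde formula gives $P_J(\zz_I)=z_I^{1+w/2}\Delta(\zz_I^2)\prod_{b\in I}\rho_J(\beta_b)$. On the other hand,
\[
d_J(\alpha)K_{IJ}=\prod_{a\in J}\prod_js(\alpha_a-\beta_j)\cdot\prod_{b\in I}\rho_J(\beta_b).
\]
Now compare \eqref{main0} with \eqref{psiy}. \eop

This determines the periodic functions for every product \eqref{product}. Expand $e_J$ in the vectors $(\Sigma^-)^ky_{J'}(\alpha)$, which span $V_M$ by Theorem 1. The coefficients depend neither on $N$ nor on $\beta$. Then $Te_J$ is the same combination of the vectors \eqref{cycle}, acted on by $(\Sigma^-)^k$. The terms with $M-2|J'|>N$ are zero.

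No multiple integral remains. By \cite[section 6]{NPT}, for a cycle $P=\det[P_r(X_k)]$ the vector $\psi_P$ is a combination of the determinants
\[
\det_{b\in I,\ 1\le r\le n}\left[\int\frac{P_r(X)}{v-\beta_b}\prod_{c\in I\setminus b}\frac{v-\beta_c-\frac12}{\beta_b-\beta_c-\frac12}
\prod_{j}\frac{\Gamma(v-\beta_j-\frac12)}{\Gamma(v-\beta_j)(1-X/z_j)}\,\frac{dv}{2\pi i}\right],
\]
with explicit vector coefficients that are rational in $\beta$. The vector $y_J(\alpha)$ is of the same kind. Indeed, with $A_i=e^{2\pi i\alpha_i}$, Proposition 3 shows that it is an explicit multiple of the solution attached to the cycle $\det\bigl[\prod_{i\ne a}(X_p-A_i)\bigr]_{a\in J,\,1\le p\le m}$. By Cramer's rule, every $T_{IJ}$ is therefore a rational expression in single integrals and elementary functions.

For example, let $M=0$ and $n\ge1$. The polynomials $P_{J,r}$ are then $X,X^3,\dots,X^{N-1}$. Their span contains $\prod_j(1+X/z_j)-\prod_j(1-X/z_j)$, for which the single integrals above vanish \cite[section 5]{NPT}. We recover the vanishing of the pure type II traces proved in \cite{KLP}.

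\section{Form Factors of Local Operators}

Fix $w\ge0$ and let $N=2n+w$ vary. An \emph{$\infty$-cycle} of weight $w$ \cite{JMMT} is a sequence of cycles $P_n$, $n\ge0$, whose coefficients are symmetric Laurent polynomials in $z_1,\dots,z_N$, such that
\begin{equation}\label{link}
P_{n+1}(X_1,\dots,X_n,\eta\,|\,z_1,\dots,z_N,\eta,-\eta)=\eta^{w+1}\prod_{k=1}^n(\eta^2-X_k^2)\cdot P_n(X|z).
\end{equation}
Our $z_j$ are the inverses of those in \cite{JMMT}. The form factors of this $\infty$-cycle are $z_*^{-N/4}\psi_{P_n}$, multiplied by the two-particle factor $\prod\tilde\zeta(\beta_j-\beta_{j'})$ and by a constant depending only on $n$ and $w$ \cite{NT,JMMT}. We omit such factors throughout, both for $\infty$-cycles and for traces.

Let $\mathcal S$ be the algebra of sequences of Laurent polynomials $G_n(x_1,\dots,x_n|x'_1,\dots,x'_{n+w})$ which are symmetric in each group of variables and satisfy
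\begin{equation}\label{super}
G_{n+1}(x,\eta\,|\,x',-\eta)=G_n(x|x').
\end{equation}

\begin{prop}
The formula $P_n(\zz_I)=z_I^{w+1}\Delta(\zz_I^2)\,G_n(\zz_I|\zz_{\bar I})$ is a bijection between $\infty$-cycles of weight $w$ and elements of $\mathcal S$. The corresponding form factors are
\begin{equation}\label{fG}
f_G=\sum_I(z_I/z_{\bar I})^{w/4}\,G_n(\zz_I|\zz_{\bar I})\,y_I(\beta).
\end{equation}
\end{prop}

\pf A cycle is determined by its values at the points $\zz_I$. Given $G_n$, use power sums to write it as a symmetric Laurent polynomial in $x$ whose coefficients are symmetric in all the $z_j$. Replace $x$ by $X$, multiply by $\Delta(X^2)\prod X_k^{w+1}$, and reduce modulo $\prod_j(X_k-z_j)$ in each variable. This shows that the $G_n$ correspond exactly to the cycles whose values are divisible by $\Delta(\zz_I^2)$.

Both sides of \eqref{link} are skew-symmetric and have degree less than $N+2$ in each $X_k$. So it suffices to compare them when the $X_k$ are distinct elements of $\{z_1,\dots,z_N,\eta,-\eta\}$. If one of them is $\eta$, both sides vanish. If one of them is $-\eta$, the condition says that the values of $P_{n+1}$ vanish when two coordinates are opposite, which is the required divisibility. At the remaining points the condition is \eqref{super}. Formula \eqref{fG} follows from \eqref{psiy}. \eop

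We turn to the traces. Local operators are generated by pairs of type I operators whose arguments differ by $\hbar$ \cite{L,KLP}. Take $r+r'$ pairs, with $r-r'=l:=\lfloor w/2\rfloor$, and put
\[
\alpha_{2i-1}=\theta_i+\tfrac12,\qquad\alpha_{2i}=\theta_i,\qquad t_i=e^{-2\pi i\theta_i}.
\]
Let $J$ be the union of the last $r'$ pairs. If $w$ is odd, add one more operator, with an argument $\alpha_0$ and with index outside $J$.

We contract the type I indices with the vector $d_J(\alpha)y_J(\alpha)$, which depends neither on $N$ nor on $\beta$. By \eqref{main0}, the function $d_J(\alpha)Ty_J(\alpha)$ is entire in $\alpha$, so it can be evaluated at these points.

Of the scalar factors in \eqref{trace}, only $\bar\zeta$ couples the two types of operators. At $h=1/2$ it satisfies $\bar\zeta(x)\bar\zeta(x+\frac12)=1/s(x+\frac12)$, by the formulas in \cite[section 4]{KLP}. For even $w$ we are thus led to
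\begin{equation}\label{gen}
\mathcal T=\frac{d_J(\alpha)\,T\,y_J(\alpha)}{\prod_{i,j}s(\theta_i+\frac12-\beta_j)} .
\end{equation}
For odd $w$, we multiply \eqref{gen} by $e^{-\pi iw\alpha_0/2}\prod_je^{\pi i(\alpha_0-\beta_j)/2}$ and let $\IM\alpha_0\to+\infty$. The product over $j$ is, up to a constant, the leading term of $\prod_j\bar\zeta(\alpha_0-\beta_j)$ in this limit.

We shall see that $\mathcal T$ is rational in the $t_i$, once a constant times a monomial independent of $N$ is removed. Expand this rational function in each $t_i$, either at $0$ or at $\infty$. Every coefficient is a sequence indexed by $n$, and we call it a \emph{local trace} of weight $w$.

\begin{theorem}
Every local trace of weight $w$ is the sequence of form factors of an $\infty$-cycle of weight $w$. Conversely, the sequence of form factors of any $\infty$-cycle of weight $w$ is a sum $f^{(0)}+f^{(1)}+\cdots$, where $f^{(q)}$ is a finite linear combination of local traces and vanishes for $n<q$.
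\end{theorem}

\pf Put
\[
H(t)=\frac{\prod_k(1-tx_k)}{\prod_j(1+tx'_j)},\qquad
\mathsf b=(-1)^n\,\frac{\prod_kx_k}{\prod_jx'_j}.
\]
The coefficients of $H^{\pm1}$ at $t=0$ and at $t=\infty$ satisfy \eqref{super}. Let $\mathcal A\subset\mathcal S$ be the subalgebra that they generate. It contains $\mathsf b^{\pm1}$, the leading coefficients at infinity.

Insert \eqref{main0} and \eqref{K} into \eqref{gen}, and put $x=\zz_I$ and $x'=\zz_{\bar I}$. A pair outside $J$ contributes to the coefficient of $y_I$ the factor
\[
\frac{\prod_{b\in I}s(\beta_b-\theta)}{\prod_{j\notin I}s(\theta+\frac12-\beta_j)}
=i^n\,(2\pi t^{1/2})^{w}\,(z_{\bar I}/z_I)^{1/2}\,H(t).
\]
A pair inside $J$ contributes
\[
\frac{\prod_{j\notin I}s(\theta-\beta_j)}{\prod_{b\in I}s(\theta+\frac12-\beta_b)}
=(-i)^{n+w}\,(2\pi t^{1/2})^{-w}\,(z_I/z_{\bar I})^{1/2}\,H(-t)^{-1}.
\]
For odd $w$, the unpaired operator contributes $(2\pi)^{-n}(z_I/z_{\bar I})^{1/4}$ in the limit.

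The constants that depend on $n$ multiply to $(-i)^{nl}$, with a further factor $(2\pi)^{-n}$ for odd $w$, once $z_I/z_{\bar I}$ is written as $(-1)^n\mathsf b$. They are thus the same for all $r$ and $r'$. Removing them and the monomial in the $t_i$, we obtain
\[
\mathcal T=f_G,\qquad G=\mathsf b^{-l}\prod_{i\le r}H(t_i)\prod_{i>r}H(-t_i)^{-1}.
\]
By Proposition 4 this proves the first assertion.

Any product of coefficients of $H^{\pm1}$ can be padded with factors $H(0)^{\pm1}=1$ until $r-r'=l$. Also $\mathsf b^{-l}\mathcal A=\mathcal A$. So the span of the local traces is exactly $\{f_G:G\in\mathcal A\}$.

It remains to show that if $G\in\mathcal S$ has $G_k=0$ for $k<n$, then some element of $\mathcal A$ has $n$-th component $G_n$. By \eqref{super}, its lower components then vanish too, and the converse follows by induction on $n$. This is essentially the description of the generators of supersymmetric Laurent polynomials due to Sergeev and Veselov \cite{SV}. We include a short proof.

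By \eqref{super}, $G_n$ is divisible by $\mathcal R=\prod_{k,j}(x_k+x'_j)$. Put $n'=n+w$, and let $\varphi(t_1,\dots,t_{n'})$ be a symmetric Laurent polynomial. Consider
\[
\varphi(t)\prod_{i<i'}(t_i-t_{i'})^2\prod_{i=1}^{n'}H(t_i).
\]
In each $t_i$ take the constant term at $\infty$ minus the constant term at $0$. The result is an element of $\mathcal A$. Its $n$-th component is the sum of the residues, with respect to $\prod dt_i/t_i$, at the points $t_i\in\{-1/x'_1,\dots,-1/x'_{n'}\}$. Only the points with distinct coordinates contribute, and they give
\[
\pm\,n'!\;\mathcal R\;\varphi(-1/x')\,(x'_1\cdots x'_{n'})^{1-n-n'} .
\]
Hence $\mathcal R\,\varphi'(x')$ is the $n$-th component of an element of $\mathcal A$ for every symmetric Laurent polynomial $\varphi'$.

The sums $p_k=\sum_ix_i^k-\sum_j(-x'_j)^k$ with $k\in\ZZ\setminus\{0\}$ belong to $\mathcal A$, since up to sign they are coefficients of $tH'(t)H(t)^{-1}$. Together with the symmetric Laurent polynomials in $x'$, they generate all Laurent polynomials that are symmetric in each group of variables. In particular they generate $G_n/\mathcal R$, and the proof is complete. \eop

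The form factors of $\infty$-cycles take values in $\ker\Sigma^+$. Since $T$ commutes with $\Sigma^-$, the other members of each $SU(2)$ multiplet are traces as well: it is enough to replace $y_J$ by $(\Sigma^-)^ky_J$ in \eqref{gen}.

\end{document}
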